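# Existence and Non-Existence of Characteristic Matrices for Periodic Delay Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether one entire matrix function can encode the full Floquet spectrum of a periodic delay differential equation when delay and period are incommensurate. The answer depends on the regularity of the coefficients. For every irrational ratio of delay and period, we construct a scalar equation with one delay and a $C^\infty$ coefficient that has no characteristic matrix of any size. In contrast, every system with real analytic coefficients and commensurate delays has a characteristic matrix, provided that the ratio is not exponentially well approximated by rationals. No sign or invertibility condition is needed. For trigonometric polynomial coefficients, the same holds for arbitrary delays. Existence rests on a uniform bound for the geometric multiplicities of the Floquet multipliers, which also holds for equations of mixed type.

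## 1. Introduction

The stability of an equilibrium of a delay differential equation is an infinite-dimensional spectral problem, but it can be solved with finite matrices. Kaashoek and Verduyn Lunel [10] showed that the generator of the linearization is equivalent, after extension, to an entire matrix function. This *characteristic matrix* carries all eigenvalues and their Jordan chains. One would like the same reduction near a periodic orbit, where linearization leads to

$$\dot x(t)=\sum_{j}A_j(t)\,x(t+r_j),\qquad x(t)\in\mathbb C^n. \tag{FDE}$$

Here the sum is finite, the shifts $r_j$ are real, and the matrices $A_j$ are continuous and $T$-periodic. The equation is *retarded* if all $r_j\le0$, and of *mixed type* in general. A *Floquet solution* $e^{zt}q(t)$, with $q$ periodic, corresponds to a kernel vector of the *characteristic operator* $\Delta(z):C^1_T(\mathbb R,\mathbb C^n)\to C_T(\mathbb R,\mathbb C^n)$ given by

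$$(\Delta(z)q)(t)=\dot q(t)+zq(t)-\sum_jA_j(t)e^{zr_j}q(t+r_j).$$

Writing $\mathcal N$ for the kernel, we put

$$m_g(z)=\dim\mathcal N(\Delta(z)),\qquad m^*=\sup_{z\in\mathbb C}m_g(z).$$

In the retarded case, $m_g(z)$ is the geometric multiplicity of the *Floquet multiplier* $e^{zT}$ as an eigenvalue of the monodromy operator $U$.

Characteristic matrices for $U$ have been constructed when the delays are multiples of the period [7, 11], when they are rationally related to it [18], and in the presence of symmetry [20]. For arbitrary delays, Szalai, Stépán and Hogan [19] proposed a matrix function which turned out to have poles [17]. Sieber and Szalai [17] removed the poles from any prescribed disc by enlarging the matrix. They also observed that the size of a characteristic matrix bounds all geometric multiplicities. For scalar equations with feedback of one sign, such a bound follows from the oscillation theory of Mallet-Paret and Sell [14].

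Recently, Lentjes and de Wolff [13] proved that $\Delta$ captures the complete Floquet spectrum for arbitrary delays. They point out that no matrix function is known to do so, and they read the growth of the known matrices as evidence that operators are the natural substitute. We show that operators are indeed unavoidable for smooth coefficients, but that they can be avoided for analytic ones.

For irrational $\alpha$, let

$$\beta(\alpha)=\limsup_{k\to\infty}\frac1k\log\frac1{\operatorname{dist}(k\alpha,\mathbb Z)}.$$

The condition $\beta(\alpha)=0$ holds for all Diophantine numbers, and hence outside a set of Hausdorff dimension zero.

**Theorem 1.1.** *Assume one of the following:*

- **(A)** *The $A_j$ are real analytic, and all $r_j$ lie in $r\mathbb Z$, where $r>0$ and $r/T$ is irrational with $\beta(r/T)=0$.*
- **(B)** *The $A_j$ are trigonometric polynomials, and the $r_j$ are arbitrary.*

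*Then $m^*<\infty$. If (FDE) is retarded, then $U$ has a characteristic matrix, and the smallest possible size is $\max\{m^*,1\}$. For equations of mixed type the same is true of $\Delta$, provided that $\Delta(z)$ is invertible for some $z$.*

**Theorem 1.2.** *Let $r,T>0$ with $r/T$ irrational. There is a real $T$-periodic $C^\infty$ function $b$ such that*

$$\dot x(t)=b(t)\,x(t-r)$$

*has, for every $m$, a positive Floquet multiplier of geometric multiplicity at least $m$. Consequently, this equation has no characteristic matrix.*

Periodic solutions of analytic retarded equations with constant delays are analytic [15]. Thus (A) covers the linearization of $\dot x(t)=f(x(t),x(t-r))$, with $f$ analytic, about any periodic orbit with $\beta(r/T)=0$. Theorem 1.2 shows that the unbounded growth of the matrices in [17] cannot be avoided in general. It also shows that $U$ need not be a finite rank perturbation of a Volterra operator, which is the hypothesis used in [11, 20].

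If $r/T=p/q$ and $r_j\in r\mathbb Z$, then for a Floquet solution $x$ the vector $(x(t+lT/q))_{0\le l<q}$ solves a linear ODE of dimension $nq$. Hence $m^*\le nq$. Together with Proposition 2.2 below, this gives the following.

**Corollary 1.3.** *Fix $r,T>0$. All $T$-periodic retarded equations with $C^\infty$ coefficients and shifts in $r\mathbb Z$ have a characteristic matrix if and only if $r/T$ is rational.*

### 1.1. Challenges and overview

Section 2 reduces the existence of a characteristic matrix to the finiteness of $m^*$. This step is routine. The difficulty is to control $m_g(z)$ as $|\operatorname{Re}z|\to\infty$, where $\Delta(z)$ is a large and highly non-normal perturbation of $d/dt$.

The first challenge is that the extreme coefficients of (FDE) may be singular. In Section 3 we avoid this by passing to a scalar equation of higher order. Case (B) then follows from a theorem of Schmidt on linear recurrences.

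The second challenge is case (A), treated in Section 4. At high frequencies the scalar equation is modelled by analytic cocycles over a circle rotation. The theory of Avila, Jitomirskaya and Sadel [3] controls all frequencies except certain *flat zones*, whose length is unbounded. There we use a symmetry: multiplication by $e^{it}$ rotates the spectral parameter, so every resonance produces a long orbit of resonances. A dimension count leaves room for only boundedly many orbits. A Bézout-type argument then bounds the number of solutions that each orbit carries.

The third challenge is to create a multiple multiplier by a small perturbation while keeping all earlier multiplicities exactly. In Section 5 we do this with finitely many linear moment conditions.

## 2. Characteristic matrices and geometric multiplicities

**Definition 2.1.** Let $X,Y$ be Banach spaces and let $\mathcal F:\mathbb C\to\mathcal L(X,Y)$ be entire. An entire function $M:\mathbb C\to\mathbb C^{N\times N}$ is a *characteristic matrix* for $\mathcal F$ if there are entire operator functions $E,F$ with invertible values such that

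$$\begin{pmatrix}M(z)&0\\0&I_Y\end{pmatrix}=F(z)\begin{pmatrix}I_{\mathbb C^N}&0\\0&\mathcal F(z)\end{pmatrix}E(z),\qquad z\in\mathbb C. \tag{2.1}$$

A characteristic matrix for $U$ is one for $z\mapsto I-zU$, as in [11, Definition 5.2.1]. ◊

The next criterion belongs to the classical theory of holomorphic equivalence [5, 6]. We include a proof for completeness.

**Proposition 2.2.** *Let $\mathcal F$ be entire, Fredholm of index zero at every point, and invertible at one point. Then $\mathcal F$ has a characteristic matrix of size $N\ge1$ if and only if $\dim\mathcal N(\mathcal F(z))\le N$ for all $z$.*

*Proof.* Necessity is clear from (2.1). For sufficiency, note that $\mathcal F(z)$ fails to be invertible at only countably many points. At each of them its range has codimension at most $N$. By Baire's theorem there is $R_0:\mathbb C^N\to Y$ such that $G(z)(c,x)=R_0c+\mathcal F(z)x$ is surjective for every $z$. The kernel of $G(z)$ then has dimension $N$.

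A holomorphic family of surjective Fredholm operators has a holomorphic right inverse $G^+$ [1, 8]. The entire family of projections $I-G^+G$ is holomorphically similar to a constant one [12, Section VII.1.3]. Hence there are isomorphisms $K(z):\mathbb C^N\to\mathcal N(G(z))$ that depend holomorphically on $z\in\mathbb C$.

The operator $E(z)(a,y)=K(z)a+G^+(z)y$ is invertible. Write its $\mathbb C^N$-component as $M(z)a+V(z)y$. Then (2.1) holds with

$$F(z)=\begin{pmatrix}I&-V(z)\\0&I\end{pmatrix}\begin{pmatrix}I&0\\R_0&I\end{pmatrix}.\qquad\square$$

The proposition applies to $I-zU$, because a power of $U$ is compact. It applies to $\Delta$ if $\Delta$ is invertible somewhere, because $\Delta(z)$ is a compact perturbation of $d/dt$. To prove Theorem 1.1 it therefore suffices to show that $m^*<\infty$.

The function $m_g$ is upper semicontinuous and $2\pi i/T$-periodic, so it is bounded on vertical strips. Conditions (A) and (B) are invariant under time reversal. Hence we only need to bound $m_g(z)$ as $\operatorname{Re}z\to+\infty$. In Sections 3 and 4 we take $T=2\pi$ and $0\le\operatorname{Im}z\le1$.

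## 3. Reduction to a scalar equation

In case (A), let $\mathcal O$ be the ring of $2\pi$-periodic holomorphic functions on a strip $|\operatorname{Im}t|<\rho_0$ to which all $A_j$ extend. Put $g=1$ and $\tau=r$. In case (B), let $\mathcal O$ be the ring of trigonometric polynomials, and let $\tau=(\tau_1,\dots,\tau_g)$ be a basis of the additive group generated by the shifts. In both cases $\mathcal O$ is an integral domain.

**Lemma 3.1.** *For each $i\le n$ there are finitely many $c_{ab}\in\mathcal O$, not all zero, indexed by $a\in\mathbb N_0$ and $b\in\mathbb N_0^g$, such that every solution $x$ of (FDE) on $\mathbb R$ satisfies*

$$\sum_{a,b}c_{ab}(t)\,x_i^{(a)}(t+b\cdot\tau)=0. \tag{3.1}$$

*In case (A), the periodic factor of every Floquet solution has its components in $\mathcal O$.*

*Proof.* Solutions on $\mathbb R$ are smooth. Consider the $(D+1)^{g+1}$ functions $x_i^{(a)}(t+b\cdot\tau)$ with $0\le a\le D$ and $b\in\{0,\dots,D\}^g$. By repeated differentiation of (FDE), each is an $\mathcal O$-linear combination of the components of $x(t+b'\cdot\tau)$ with $|b'|\le CD$. The coefficients do not depend on $x$. There are only $O(D^g)$ such components, so for large $D$ we obtain a nontrivial relation over $\mathcal O$.

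For the last claim, let $q_k$ be the Fourier coefficients of $q\in\mathcal N(\Delta(z))$. Put $w_k=e^{\rho_1\min\{|k|,D\}}$ with $0<\rho_1<\rho_0$. The equation gives $|z+ik|\,w_k|q_k|\le C_z\sup_lw_l|q_l|$, with $C_z$ independent of $D$. The supremum is therefore attained where $|z+ik|\le C_z$. Letting $D\to\infty$ gives $|q_k|=O(e^{-\rho_1|k|})$. □

It now suffices to bound the number of independent solutions $e^{zt}q(t)$ of each scalar equation (3.1).

*Proof of Theorem 1.1 in case (B).* In Fourier coefficients, (3.1) becomes

$$\sum_{l=l_-}^{l_+}P_l\big(z+i(k-l)\big)\,q_{k-l}=0,\qquad k\in\mathbb Z.$$

Each $P_l(\zeta)$ is a linear combination of the functions $\zeta^ae^{(b\cdot\tau)\zeta}$, and $P_{l_\pm}\not\equiv0$. A solution is determined by $l_+-l_-$ consecutive values together with its values at the integer zeros of $k\mapsto P_{l_\pm}(z+ik)$. We must bound the number of these zeros.

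Choose $Q\in\mathbb N$ such that each of the finitely many numbers $e^{iQ(b-b')\cdot\tau}$ is either $1$ or not a root of unity. For $P=P_{l_\pm}$ and $0\le k_0<Q$ we have

$$P(z+ik_0+iQk)=\sum_\alpha p_\alpha(k)\,\alpha^k.$$

Here the $p_\alpha$ are polynomials of bounded degree, and no quotient of two distinct $\alpha$ is a root of unity.

Let $a_1$ be the highest power of $\zeta$ in $P$. For some $\alpha$, the coefficient of $k^{a_1}$ in $p_\alpha$ is a nontrivial fixed linear combination of exponentials $e^{(b\cdot\tau)z}$ with distinct real exponents. It does not vanish for large $\operatorname{Re}z$. We thus have a nonzero, nondegenerate linear recurrence sequence of bounded order. By Schmidt's theorem [16], the number of integer zeros of such a sequence is bounded in terms of its order alone. □

## 4. Analytic coefficients

Let $(Sf)(t)=f(t+r)$. By Lemma 3.1, case (A) follows from the next result.

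**Proposition 4.1.** *Let $\beta(r/2\pi)=0$ and $\mathcal P=\sum_{(a,b)\in\mathcal I}c_{ab}\,\partial_t^aS^b$, where $\mathcal I\subset\mathbb N_0^2$ is finite and nonempty and $c_{ab}\in\mathcal O\setminus\{0\}$. Then the dimension of*

$$\mathcal K_z=\{q\in\mathcal O:\mathcal P(e^{zt}q)=0\}$$

*stays bounded as $\operatorname{Re}z\to+\infty$.*

We identify periodic functions with their sequences of Fourier coefficients. Then $S$ is a diagonal unitary operator, and multiplication by a function is a convolution. Put

$$R=e^{r\operatorname{Re}z},\qquad\zeta_k=z+ik,\qquad\kappa_k=\operatorname{Im}\zeta_k,\qquad\omega_k=e^{r\zeta_k},$$

so that $|\omega_k|=R$. The equation for $q$ reads

$$\sum_{l\in\mathbb Z}\ \sum_{(a,b)\in\mathcal I}\hat c_{ab}(k-l)\,\zeta_l^a\,\omega_l^b\,q_l=0,\qquad k\in\mathbb Z. \tag{4.1}$$

Constants $c,C>0$ are independent of $z$, and $R$ is always assumed to be large.

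### 4.1. Frozen operators

Let $a_0,b_0$ be coprime positive integers. If $b_0a+a_0b$ attains its maximum over $\mathcal I$ at two or more points, we call the set of maximizers an *edge*. Its points have the form $(a_*-ja_0,b_*+jb_0)$ with $0\le j\le d$, where $j=0$ and $j=d$ both occur. Let $c_j$ be the corresponding coefficient, or zero if the point is absent. To the edge we attach

$$\theta=b_0r,\qquad\Lambda=R^{b_0/a_0},\qquad\lambda_k=\frac{\omega_k^{b_0}}{(i\kappa_k)^{a_0}},\qquad h(\lambda)=\sum_{j=0}^dc_j\lambda^jS^{jb_0}.$$

The edge dominates (4.1) where $|\kappa_k|\asymp\Lambda$, and $h(\lambda_k)$ is the *frozen operator* at $k$. Note that $\beta(\theta/2\pi)=0$.

Let $B(t)$ be the companion matrix of $\sum_jc_j(t)X^j$, and put $\mathcal B=S^{-b_0}B$. For $\mathbf f=(f,\lambda S^{b_0}f,\dots,(\lambda S^{b_0})^{d-1}f)$ we have

$$(\lambda-\mathcal B)\mathbf f=S^{-b_0}\big(0,\dots,0,\,c_d^{-1}h(\lambda)f\big). \tag{4.2}$$

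Let $\mathcal B_y$ be the same operator with $B(\cdot+iy)$ in place of $B$. Let $L_1(y)\ge\dots\ge L_d(y)$ be the Lyapunov exponents of the cocycle $B(\cdot+iy)$ over the rotation by $\theta$.

We use two facts about invertible analytic cocycles over an irrational rotation [3, Theorems 1.2 and 1.3]. The sums $L_1+\dots+L_k$ are piecewise affine in $y$. Moreover, if such a sum is affine near $y$ and $L_k(y)>L_{k+1}(y)$, then there is a continuous invariant dominated splitting of index $k$.

After replacing $t$ by $t+iy_0$, we may therefore choose $\rho>0$ with the following properties on a neighbourhood of the strip $|\operatorname{Im}t|\le3\rho$:

- all $c_{ab}$ are holomorphic and have no zeros;
- for every edge, all $L_i$ are affine;
- any two $L_i$ of the same edge either coincide or have disjoint ranges.

We call $L_i$ *flat* if it is constant.

**Lemma 4.2.** *Let $\lambda\neq0$ and $[y_1-\sigma,y_1+\sigma]\subset[-3\rho,3\rho]$. Suppose that $\log|\lambda|\ne L_i(y)$ for all $i$ and all $y$ in the first interval. Then $\lambda-\mathcal B_{y_1}$ is invertible on $\ell^2$, and the entries of the inverse are $O(e^{-\sigma|j-l|})$, locally uniformly in $\lambda$.*

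*Proof.* Fix $y$ in the interval, and take the dominated splitting that separates the exponents above and below $\log|\lambda|$. It may be trivial. Over a uniquely ergodic base, the top Lyapunov exponent bounds the growth of a continuous cocycle uniformly [4]. Apply this on the two invariant bundles, forwards and backwards respectively. It follows that $\lambda^{-1}B(\cdot+iy)$ has an exponential dichotomy, so $\lambda-\mathcal B_y$ is invertible.

Adding an imaginary number to $y$ conjugates $\mathcal B_y$ by a diagonal unitary operator. Hence the entries $G_{jl}(y)$ of the inverse are holomorphic in $y$, and $e^{y(j-l)}G_{jl}(y)$ does not depend on $\operatorname{Im}y$. This product is therefore constant. Taking $y=y_1\pm\sigma$ gives the decay. □

### 4.2. Reduction to flat zones

Fix $\gamma>0$ so small that, for each edge, the closed $\gamma$-neighbourhoods of the distinct ranges $L_i([-3\rho,3\rho])$ are disjoint. We also require $|L_i(\rho)-L_i(0)|>\gamma$ whenever $L_i$ is not flat.

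The integers $k$ with $\big|\log|\lambda_k|-L_i(0)\big|\le\gamma$ form two intervals, one for each sign of $\kappa_k$. We call them the *zones* of $L_i$. The number of zones is bounded, and distinct zones are far apart.

Define $\psi:\mathbb Z\to\mathbb R$, up to a constant, by setting $\psi(k+1)-\psi(k)=-\rho$ if $k$ lies in a zone of a non-flat exponent, and $\psi(k+1)-\psi(k)=0$ otherwise. For $q\in\mathcal K_z$ put

$$v_k=e^{\psi(k)}q_k.$$

This sequence tends to zero as $|k|\to\infty$.

**Proposition 4.3.** *Let $Z$ be a zone of a flat exponent. There is a subspace of $\mathcal K_z$ of codimension at most $C$ in which every $q\ne0$ satisfies $|v_k|<\|v\|_\infty$ for all $k\in Z$.*

*Proof of Proposition 4.1, assuming Proposition 4.3.* We use a limit operator argument. Suppose that $\dim\mathcal K_z\to\infty$ along a sequence with $R\to\infty$. Choose $q$ with $\|v\|_\infty=1$ that lies in the subspaces of Proposition 4.3. We may also require that $v$ vanishes within distance $D$ of all endpoints of zones, where $D\to\infty$ slowly.

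Let $|v_{k^*}|=1$. Then $k^*$ is not in a flat zone. On larger and larger neighbourhoods of $k^*$, the weight $\psi$ has a constant slope $-y$, where we may assume that $y\in\{0,\rho\}$ is fixed.

Divide (4.1) by $\max_{\mathcal I}|\zeta_{k^*}^a\omega_{k^*}^b|$. Along a subsequence, the normalized monomials converge to numbers $\gamma_{ab}$, not all zero, and $v_{k^*+j}\to f_j$ with $|f_0|=\|f\|_\infty=1$. Since $|\zeta_{k^*}|\to\infty$, the ratio $\zeta_{k^*+j}/\zeta_{k^*}$ tends to $1$ and is bounded by $1+|j|$. Dominated convergence gives

$$\sum_{(a,b)\in\mathcal I}\gamma_{ab}\,c_{ab}(\cdot+iy)\,S^bf=0.$$

If only one $\gamma_{ab}$ is nonzero, then $f=0$, because $c_{ab}$ has no zeros. This is a contradiction.

Otherwise the nonzero $\gamma_{ab}$ form an edge, and $|\kappa_{k^*}|\asymp\Lambda$. We may assume that $\lambda_{k^*}\to\lambda\ne0$. By (4.2), the operator $\lambda-\mathcal B_y$ has a bounded null sequence. Lemma 4.2 then forces $\log|\lambda|=L_i(y)$ for some $i$.

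If $y=\rho$, then $k^*$ lies in a zone of a non-flat exponent of this edge, which contradicts the choice of $\gamma$. If $y=0$, then $k^*$ lies in a zone of $L_i$, and $L_i$ must be flat. This is again a contradiction. □

It remains to prove Proposition 4.3. From now on we fix the edge and the zone $Z$. Rescaling $\lambda$ by a constant, we assume that the flat exponent is $0$. Replacing $\mathcal P$ by $\mathcal PS^{-b_*}$, which multiplies all $|q_k|$ by the same factor, we assume that $b_*=0$. We normalize $\psi=0$ on $Z$.

### 4.3. A counting lemma

Put $\|f\|_\sigma^2=\sum_je^{-2\sigma|j|}|f_j|^2$. We call $\mu_1,\dots,\mu_s\in\mathbb C$ *$(J,\nu)$-separated* if

$$|\mu_a-e^{ij\theta}\mu_{a'}|\ge\nu\qquad\text{for all }a\ne a'\text{ and }|j|\le2J.$$

**Lemma 4.4.** *Fix $\sigma\in\{0,2\rho\}$, $s\in\mathbb N$ and $\eta>0$, and let $J$ be sufficiently large. Let $\mu_1,\dots,\mu_s$ be $(J,\nu)$-separated, with $0<\nu\le1$ and $\big|\log|\mu_a|\big|\le\gamma$. Let $\varepsilon\le\nu^{s-1}e^{-(2\sigma+\eta)J}$ and $J'\in\mathbb N$. Suppose that $V_a$ are finite-dimensional spaces of sequences such that*

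$$\|h(\mu_a)f\|_\sigma\le\varepsilon\|f\|_\sigma,\qquad\|1_{\{|j|>J'\}}f\|_\sigma\le\varepsilon\|f\|_\sigma,\qquad f\in V_a.$$

*Then*

$$(2J+1)\sum_a\dim V_a\le d\,(2J'+2J+1).$$

*Proof.* Choose $\epsilon\in(0,\gamma/2]$ with $7s\epsilon\le\eta/2$. By Lemma 4.2, the resolvent of $\mathcal B$ is bounded in the norm $\|\cdot\|_\sigma$ on the set $\epsilon\le\big|\log|\lambda|\big|\le\gamma$. Hence $\big|\log|\mu_a|\big|\le\epsilon$ whenever $V_a\ne0$. We discard the other indices.

Let $\mathbf V_a$ be the image of $V_a$ under the map $f\mapsto\mathbf f$ of (4.2), with $\lambda=\mu_a$. Let $W$ be multiplication by $e^{it}$, so that $\mathcal BW=e^{-i\theta}W\mathcal B$. Put $\mu_{aj}=\mu_ae^{-ij\theta}$. For $|j|\le J$ and $g\in W^j\mathbf V_a$ we obtain

$$\|(\mu_{aj}-\mathcal B)g\|_\sigma+\|1_{\{|k|>J'+J\}}g\|_\sigma\le C\varepsilon e^{2\sigma J}\|g\|_\sigma. \tag{4.3}$$

Suppose that the claimed inequality fails. Then there are $g_{aj}\in W^j\mathbf V_a$ with $\max\|g_{aj}\|_\sigma=1$ whose sum vanishes for $|k|\le J'+J$. By (4.3), this sum has norm at most $CJ\varepsilon e^{2\sigma J}$.

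Let $p$ be the Lagrange polynomial for the nodes $\mu_{aj}$ that equals $1$ at a node where the maximum is attained, and $0$ at the other nodes. On the annulus $\mathbb A=\{|\log|\lambda||\le2\epsilon\}$, Lemma A.1 gives $\max_{\mathbb A}|p|\le\nu^{1-s}e^{\eta J/2}$. Define

$$\Phi=\frac1{2\pi i}\oint_{\partial\mathbb A}p(\lambda)(\lambda-\mathcal B)^{-1}\,d\lambda.$$

Then $\|\Phi\|\le C\max_{\mathbb A}|p|$. The identity

$$(\lambda-\mathcal B)^{-1}g=\frac{g-(\lambda-\mathcal B)^{-1}(\mu-\mathcal B)g}{\lambda-\mu}$$

shows that

$$\|\Phi g_{aj}-p(\mu_{aj})g_{aj}\|_\sigma\le C\varepsilon e^{2\sigma J}\max_{\mathbb A}|p|.$$

Applying $\Phi$ to $\sum g_{aj}$ now gives $1\le CJe^{-\eta J/2}$, which is false for large $J$. □

### 4.4. Resonances

For complex $\kappa,\omega$ with $|\kappa|\asymp\Lambda$ and $|\omega|\asymp R$, define

$$H(\kappa,\omega)=(i\kappa)^{-a_*}\sum_{a,b}c_{ab}\,(\operatorname{Re}z+i\kappa+\partial_t)^a\,\omega^bS^b,\qquad H_k=H(\kappa_k,\omega_k).$$

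For $k\in Z$, equation (4.1) says exactly that $H_k$ annihilates the sequence $(q_{k+j})_j$.

Monomials off the edge have relative size $O(\Lambda^{-1/b_0})$, and $\operatorname{Re}z=O(\log\Lambda)$. Put $\delta=1/(3b_0)$, and let $\lambda$ be obtained from $(\kappa,\omega)$ as $\lambda_k$ is from $(\kappa_k,\omega_k)$. Then the matrix entries satisfy

$$\big|(H(\kappa,\omega)-h(\lambda))_{jl}\big|\le C\Lambda^{-2\delta}(1+|l|)^Ce^{-3\rho|j-l|}. \tag{4.4}$$

We call $\lambda$ with $\big|\log|\lambda|\big|\le\gamma$ *resonant* if there is a sequence $f$ with

$$f_0=1,\qquad|f_j|\le e^{\rho|j|},\qquad\|h(\lambda)f\|_{2\rho}\le\Lambda^{-\delta}.$$

By Lemma 4.2, the resonant values approach the unit circle uniformly as $R\to\infty$.

Put $J=\lfloor\delta\log\Lambda/(4\rho+2)\rfloor$ and $\varepsilon=e^{-(4\rho+2)J}$. There is an integer $C_1$ such that every $f$ as above satisfies both hypotheses of Lemma 4.4 with $\sigma=2\rho$ and $J'=C_1J$. Put $M_0=d(C_1+1)$, and apply that lemma with $s=M_0+1$, $\eta=1$ and $\nu=e^{-J/s}$. It shows that a $(J,\nu)$-separated family of resonant values has at most $M_0$ members.

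Let $\{\mu_a\}$ be a maximal such family, and fix $c_*\in(0,1/2)$ with $\nu\le\Lambda^{-c_*}$. Define

$$\mathcal S=\{k\in Z:\lambda_k\text{ is resonant}\},\qquad\mathcal S_0=\{k\in Z:|\lambda_k-\mu_a|\le2\Lambda^{-c_*}\text{ for some }a\}.$$

Since $\lambda_{k+j}=\lambda_ke^{ij\theta}(1+O(|j|/\Lambda))$, these sets have three properties.

- **(R1)** Every point of $\mathcal S$ lies within distance $2J$ of $\mathcal S_0$.
- **(R2)** The distance from $\mathcal S_0$ to $\mathbb Z\setminus Z$ is at least $c\Lambda$.
- **(R3)** For each fixed $K$ and large $R$, an interval of length $K\log\Lambda$ contains at most $M_0$ points of $\mathcal S_0$.

Property (R1) follows from maximality, and (R2) from $|\mu_a|\to1$. For (R3), two points with the same $a$ at distance $j\le K\log\Lambda$ would give $|e^{ij\theta}-1|\le C\Lambda^{-c_*}$. This contradicts $\beta(\theta/2\pi)=0$.

The set $\mathcal S_0$ may still be large. The next lemma shows that only boundedly many of its points can carry a solution. Let $\ell^2_N$ be the space of sequences supported in $[-N,N]$.

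**Lemma 4.5.** *There are constants $K_1,M_1$ with the following property. Let $N\asymp\log\Lambda$, with arbitrary fixed implied constants. Then for large $R$ the operators $H_k:\ell^2_N\to\ell^2$, $k\in\mathcal S_0$, have altogether at most $M_1$ singular values in $[0,\Lambda^{-K_1}]$.*

*Proof.* Put $m_0=2d(6d+1)+1$ and $K_1=m_0^2+2$. Fix $\eta>0$ with $(m_0+2)\eta<\delta$ and $3\eta<c_*$. All operators below are restricted to $\ell^2_N$. By (4.4), $\|H-h(\lambda)\|\le\Lambda^{-\delta}$.

**Step 1: The frozen operator.** Apply Lemma 4.4 with $\sigma=0$ and $J=J'=N$. We choose the parameter $\eta$ of that lemma so small that its exponential factor exceeds $\Lambda^{-\eta/2}$. The conclusion reads $\sum\dim V_a\le2d$. For $\lambda$ near the unit circle, it has two consequences.

1. The operator $h(\lambda)$ has at most $2d$ singular values in $[0,\Lambda^{-\eta}]$.
2. There is $\xi_1\in[0,\Lambda^{-3\eta}]$ such that $h(\lambda e^{\xi_1})$ is bounded below by $\Lambda^{-(6d+1)\eta}$.

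For the first, take $s=1$. For the second, take $s=2d+1$ equally spaced values of $\xi_1$. The points $\lambda e^{\xi_1}$ are then $(N,c\Lambda^{-3\eta})$-separated, because their moduli differ.

By the first consequence, each $H_k$ has at most $2d$ singular values in $[0,\Lambda^{-K_1}]$. Call $k\in\mathcal S_0$ *singular* if there is at least one. We must bound the number of singular $k$.

**Step 2: Coordinates.** On $Z$, the value $\lambda_k$ determines $\kappa_k$ and $\omega_k^{b_0}$. Hence $\mathcal S_0$ splits into at most $M_0b_0$ clusters with the following property. If $k_0$ is a fixed point of a cluster, then every $k$ in it corresponds to *real* $X,Y=O(\Lambda^{-c_*})$ under the parametrization

$$\kappa=\kappa_{k_0}e^{-X/a_0},\qquad\omega=\omega_{k_0}e^{iY/b_0}.$$

Fix a cluster. For complex $X,Y$, put $\xi=X+iY$ and $\xi'=X-iY$. Then $H=H(\xi,\xi')$ is holomorphic and $\lambda=\lambda_{k_0}e^\xi$. The cluster consists of points $(\xi_k,\bar\xi_k)$ with $|\xi_k|\le\Lambda^{-3\eta}$. For $k\neq k'$ we have $|\xi_k-\xi_{k'}|\ge c/\Lambda$.

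**Step 3: A Schur complement.** Put $\tau=\Lambda^{-\eta}$ and $h_0=h(\lambda_{k_0})$. Let $P_0$ be the orthogonal projection onto the span $V_0$ of the right singular vectors of $h_0$ with singular values at most $\tau$. Then $\dim V_0\le2d$. The singular value decomposition gives $G_0:\ell^2\to\ell^2_N$ with $G_0h_0=I-P_0$ and $\|G_0\|\le1/\tau$.

For any operator $H$ with $\|H-h_0\|\le\tau/2$, put

$$Q=(P_0+G_0H)^{-1}=(I+G_0(H-h_0))^{-1},\qquad\mathcal E(H)=HQ|_{V_0}.$$

Then $\|Q\|\le2$ and $\|Q^{-1}\|\le3/2$.

Suppose that $\|f\|=1$ and $\|Hf\|\le\Lambda^{-K_1}$. From $QP_0f=f-QG_0Hf$ we get $\|P_0f\|\ge1/4$ and $\|\mathcal E(H)P_0f\|\le C\Lambda^{\eta-K_1}$.

On the other hand, by Step 1, the operator $\mathcal E(h(\lambda_{k_0}e^{\xi_1}))$ is bounded below by $\frac23\Lambda^{-(6d+1)\eta}$. Choose a contraction $\Pi:\ell^2\to V_0$ that is isometric on its range, and define

$$E(\xi,\xi')=\det\Pi\,\mathcal E(H(\xi,\xi')),\qquad E_0(\xi)=\det\Pi\,\mathcal E(h(\lambda_{k_0}e^\xi)).$$

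These functions are holomorphic and bounded by $C$ for $|\xi|,|\xi'|\le c\tau$. They satisfy

$$|E-E_0|\le C\Lambda^{\eta-\delta},\qquad|E_0(\xi_1)|\ge\Lambda^{-m_0\eta},\qquad|E(\xi_k,\bar\xi_k)|\le C\Lambda^{\eta-K_1}\ \text{ for singular }k. \tag{4.5}$$

**Step 4: A dominant monomial.** Write $E_0(\xi)=\sum e_j\xi^j$, and let $\Lambda^{-3\eta}\le\varrho\le C\Lambda^{-3\eta}$. By (4.5) and Cauchy's estimates,

$$\sum_{j\ge0}|e_j|\varrho^j\ge\Lambda^{-m_0\eta},\qquad\sum_{j\ge m_0}|e_j|\varrho^j\le C\Lambda^{-2m_0\eta}.$$

Consider the radii $\varrho=(17m_0)^{2i}\Lambda^{-3\eta}$ with $0\le i\le m_0^2$. Two nonzero terms $|e_j|\varrho^j$ are within a factor $16m_0$ of each other for at most one $i$. Hence, for some $i$, one term $|e_m|\varrho^m$ with $m<m_0$ exceeds all other terms with $j<m_0$ by this factor. In particular, $|e_m|\varrho^m\ge c\Lambda^{-m_0\eta}$.

Let $\mathcal W$ be the algebra of power series in $(u,u')$ with the $\ell^1$-norm of the coefficients. Since $(m_0+1)\eta<\delta$, we obtain from (4.5) that

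$$F(u,u'):=\frac{E(\varrho u,\varrho u')}{e_m\varrho^m}=u^m+g,\qquad\|g\|_{\mathcal W}\le\tfrac14.$$

The reflected function $F^*(u,u')=\overline{F(\bar u',\bar u)}$ has the form $u'^m+g^*$ with $\|g^*\|_{\mathcal W}\le\frac14$.

For singular $k$, put $u_k=\xi_k/\varrho$. These points lie in the unit disc and have mutual distances at least $1/\Lambda$. Both $|F|$ and $|F^*|$ are at most $\Lambda^{1-K_1}$ at $(u_k,\bar u_k)$.

**Step 5: Counting.** Let $\mathcal R$ be the span of the $m^2$ monomials $u^iu'^j$ with $i,j<m$. Every $f\in\mathcal W$ can be written as $u^mf_1+u'^mf_2+f_3$, with $f_3\in\mathcal R$ and $\sum\|f_i\|=\|f\|$. Replacing $u^m,u'^m$ by $F,F^*$ produces an error of norm at most $\|f\|/4$. By iteration,

$$f=FF_1+F^*F_2+F_3,\qquad F_3\in\mathcal R,\qquad\|F_1\|+\|F_2\|\le2\|f\|.$$

Suppose that the cluster contains $m^2+1$ singular points. Choose numbers $\alpha_k$ with $\max|\alpha_k|=1$ such that $\sum\alpha_kf(u_k,\bar u_k)=0$ for all $f\in\mathcal R$. Then

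$$\Big|\sum\alpha_kf(u_k,\bar u_k)\Big|\le C\Lambda^{1-K_1}\|f\|\qquad\text{for all }f\in\mathcal W.$$

Take for $f$ the Lagrange polynomial in $u$ that selects a point with $|\alpha_k|=1$. Its norm is at most $(2\Lambda)^{m^2}$. Since $K_1>m^2+1$, we reach a contradiction. The lemma therefore holds with $M_1=2d\,m_0^2M_0b_0$. □

### 4.5. Proof of Proposition 4.3

**Step 1: Localization.** Let $q\in\mathcal K_z$ with $\|v\|_\infty=1$. Put

$$\mathcal S^+=\mathcal S\cup(\mathbb Z\setminus Z),\qquad\phi(k)=\psi(k)+\rho\operatorname{dist}(k,\mathcal S^+).$$

The function $\phi$ is $\rho$-Lipschitz. Let $k_1$ maximize $|q_k|e^{\phi(k)}$. Then $f_j=q_{k_1+j}/q_{k_1}$ satisfies $f_0=1$ and $|f_j|\le e^{\rho|j|}$. If $k_1\in Z$, then $H_{k_1}f=0$, and (4.4) shows that $\lambda_{k_1}$ is resonant. Thus $k_1\in\mathcal S^+$ in any case, so the maximum equals $|v_{k_1}|\le1$. We conclude that

$$|q_k|\le e^{-\phi(k)},\qquad k\in\mathbb Z. \tag{4.6}$$

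In particular, $|v_k|<1$ on $Z\setminus\mathcal S$.

**Step 2: Cutting off.** Let $N_1=\lceil K_2\log\Lambda\rceil$, where the constant $K_2$ is so large that $\rho K_2\ge K_1+1$ and $N_1\ge2J$. Put $N=5(M_0+1)N_1$.

Fix $k_0\in\mathcal S_0$. By (R1)–(R3), one of the $M_0+1$ radii $N_0=5iN_1$, $1\le i\le M_0+1$, has the property that both points $k_0\pm N_0$ are at distance at least $N_1$ from $\mathcal S^+$. This choice does not depend on $q$. By (4.6) and the Lipschitz property of $\phi$,

$$|q_{k_0+l}|\le e^{-\rho N_1}e^{\rho\,||l|-N_0|},\qquad l\in\mathbb Z.$$

Define $g^{k_0}\in\ell^2_N$ by $g^{k_0}_j=q_{k_0+j}$ for $|j|\le N_0$, and $g^{k_0}_j=0$ otherwise. The operator $H_{k_0}$ annihilates the uncut sequence. Hence $H_{k_0}g^{k_0}$ involves only entries $(j,l)$ with $|j|$ and $|l|$ on opposite sides of $N_0$. For these entries, $|j-l|\ge||j|-N_0|+||l|-N_0|$. Using (4.4), we find

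$$\|H_{k_0}g^{k_0}\|\le CN^Ce^{-\rho N_1}\le\Lambda^{-K_1-1/2}. \tag{4.7}$$

**Step 3: The subspace.** For each $k_0\in\mathcal S_0$, require $g^{k_0}$ to be orthogonal to the right singular vectors of $H_{k_0}|_{\ell^2_N}$ with singular values at most $\Lambda^{-K_1}$. By Lemma 4.5, these are at most $M_1$ linear conditions on $q$ in total.

Under these conditions, (4.7) gives $\|g^{k_0}\|\le\Lambda^{-1/2}$ for all $k_0\in\mathcal S_0$. By (R1), every $q_k$ with $k\in\mathcal S$ is an entry of some $g^{k_0}$. Hence $|v_k|<1$ on $\mathcal S$ as well. This proves Proposition 4.3 and completes the proof of Theorem 1.1. □

## 5. A smooth equation without characteristic matrix

Let $r/T$ be irrational. All functions in this section are real and smooth. Write $\mathcal L_bx=\dot x-b\,x(\cdot-r)$. A *hole* of the $T$-periodic function $b$ is a nonempty open interval $J$ such that $b=0$ on $J\cup(J+r)$.

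**Proposition 5.1.** *Suppose that $b$ has a hole. Let $\mu_1,\dots,\mu_k$ be distinct positive numbers, and let $m\ge1$. Arbitrarily close to $b$ in $C^\infty$ there is a $T$-periodic function $b^*$ with the following properties:*

1. *$b^*$ has a hole.*
2. *The geometric multiplicity of each $\mu_j$ is at least as large for $b^*$ as for $b$.*
3. *$b^*$ has a new positive multiplier of geometric multiplicity at least $m$.*

*Proof.* The idea is to place $m$ plateaus in the hole and to feed each of them back into its own edges along an orbit of the rotation by $r$.

**Step 1: Plateaus.** We may assume that the hole $J$ is shorter than $T$. Choose disjoint intervals $P_i=[t_i^-,t_i^+]\subset J$, $1\le i\le m$, whose $2m$ endpoints are pairwise incongruent modulo $r\mathbb Z+T\mathbb Z$. Let $\Sigma$ be the set of endpoints. Let $\mathcal X_0$ be the span of the Floquet solutions with multipliers $\mu_1,\dots,\mu_k$.

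For large $N$ and every $t\in\Sigma$, the set $O_t=\{t-jr:1\le j\le N\}$ has two properties.

- **(a)** If $t$ is an endpoint of $P_i$, then $O_t$ meets the interior of $P_i-p_tT$ for some integer $p_t\ge1$.
- **(b)** No nonzero element of $\mathcal X_0$ vanishes at all points of $O_t$ outside $\bigcup_iP_i+T\mathbb Z$.

Property (a) follows from the density of orbits modulo $T$. For (b), write a nonzero element of $\mathcal X_0$ as $\sum_le^{z_ls}q_l(s)$, with distinct real $z_l$ and nonzero periodic $q_l$. Take the term with the smallest $z_l$. It is constant on $J$, so its factor $q_l$ is nonzero at some point $s_0\notin\bigcup_iP_i+T\mathbb Z$. This term dominates along a subsequence with $t-jr\to s_0$ modulo $T$. Since $\mathcal X_0$ is finite-dimensional, one finite $N$ suffices.

For $t\in\Sigma$ and $-1\le j\le N$, put $I_{t,j}=[t-jr-\epsilon,\,t-jr+\epsilon]$. Let $\Omega$ be the complement of all these intervals and their translates by $T\mathbb Z$. We choose $\epsilon$ so small that:

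- the intervals $I_{t,j}$ are pairwise disjoint modulo $T$, and $I_{t,0}\subset J$;
- each $P_i$ meets $\Omega$, and $s,s+r\in\Omega$ for some $s\in J$;
- restriction to $\Omega$ is injective on $\mathcal X_0$.

Let $u_i$ be a smooth function that agrees with the indicator of $P_i$ outside $I_{t_i^-,0}\cup I_{t_i^+,0}$. Since $J$ is a hole, $\mathcal L_bu_i=\dot u_i$, and this is supported in those two intervals.

Put $u_{i,p}=u_i(\cdot+pT)$ for $p\in\mathbb Z$. Let $\mathcal X$ be the span of $\mathcal X_0$ and all $u_{i,p}$. This space is invariant under translation by $T$, and its restriction to any bounded interval is finite-dimensional.

On each $I_{t,j}$ with $j\ge1$, the function $u_{i,p}$ is identically $0$ or identically $1$. We call it *visible from $t$* if it equals $1$ on one of these intervals. The $u_{i,p}$ have disjoint supports. Together with (b), this shows:

$(*)$ A basis of $\mathcal X_0$ and the functions visible from $t$ are jointly linearly independent on $O_t$.

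**Step 2: Filling in the orbits.** We next arrange that $b(t-jr)\ne0$ for all $t\in\Sigma$ and $1\le j<N$. Let $\chi$ be smooth and supported in $I_{t,j}$. For $x\in\mathcal X$, define

$$w_j(s)=\int_{-\infty}^s\chi\,x(\cdot-r),\qquad w_{l-1}(s)=\int_{-\infty}^sb\,w_l(\cdot-r),\qquad l=j,\dots,2.$$

We require that each $w_l$ is supported in $I_{t,l}$, for every $x\in\mathcal X$. This amounts to finitely many conditions of the form $\int\chi g=0$ with continuous $g$. Point evaluation is not a linear combination of such integrals. Hence there are admissible $\chi$ with $\chi(t-jr)\ne0$, and we may scale them to be arbitrarily small.

Since $b=0$ on $I_{t,0}$, the sum $w=w_1+\dots+w_j$ satisfies $\mathcal L_bw=\chi\,x(\cdot-r)$. Moreover, $w(\cdot-r)$ vanishes on $I_{t,j}+T\mathbb Z$.

Extend $\chi$ periodically, and add to $x$ the corresponding correction $w$ for every translate of $I_{t,j}$. The resulting function $x'$ satisfies $\mathcal L_{b+\chi}x'=\mathcal L_bx$. The map $x\mapsto x'$ is linear and commutes with translation by $T$. It is close to the identity on bounded intervals when $\chi$ is small.

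Repeat this finitely many times, each time with the current coefficient and the current space. We obtain $b'$ close to $b$ and a linear map $x\mapsto x'$, commuting with translation by $T$, such that

$$\mathcal L_{b'}x'=\mathcal L_bx,\qquad x'=x\text{ on }\Omega,\qquad b'(t-jr)\ne0\quad(t\in\Sigma,\ 1\le j<N).$$

Each $u_i'$ still has compact support. Functions that are not visible from $t$ still vanish on $I_{t,1},\dots,I_{t,N}$. If the perturbations are small enough, then $(*)$ holds for the primed functions.

We claim that the primed functions in $(*)$ are linearly independent already on $I_{t,1}$. Any linear combination $y$ of them satisfies $\dot y=b'y(\cdot-r)$ on $I_{t,j}$ for $j\ge1$. If $y$ vanishes near $t-jr$ with $1\le j<N$, it therefore vanishes near $t-(j+1)r$. So $y=0$ on $I_{t,1}$ implies $y=0$ on $O_t$, and the claim follows from $(*)$.

**Step 3: Closing the loops.** Let $t$ be an endpoint of $P_i$. By (a), the function $u_{i,p_t}$ is visible from $t$. By the claim, there is a smooth $\chi_t$ supported in $I_{t,0}$ such that

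$$\int\chi_t\,u'_{i,p_t}(\cdot-r)=\int_{I_{t,0}}\dot u_i,$$

while $\int\chi_t\,x'(\cdot-r)=0$ for all $x\in\mathcal X_0$ and for all other $x=u_{i',p}$. Extend $\chi_t$ periodically. For small $\mu>0$, put

$$b^*=b'+\sum_{t\in\Sigma}\mu^{p_t}\chi_t,\qquad y_i=\sum_{p\in\mathbb Z}\mu^{-p}u'_{i,p}.$$

Then $y_i(\cdot+T)=\mu y_i$. Since $p_t\ge1$, we have $b^*\to b'$ in $C^\infty$ as $\mu\to0$.

Let $y$ be one of the $y_i$, or let $y=x'$ for a Floquet solution $x\in\mathcal X_0$. Then $\mathcal L_{b^*}y$ is supported in the intervals $I_{t,0}+T\mathbb Z$. By the choice of $\chi_t$, its integral over each of them is zero. It therefore has a primitive $w$ supported in these intervals.

We have $b^*=0$ on $I_{t,0}+r$, so $\mathcal L_{b^*}w=\dot w$. Hence $y-w$ is a Floquet solution for $b^*$, with the same multiplier as $y$.

None of the corrections changed any values on $\Omega$. The old solutions therefore remain independent. The $m$ new solutions are independent, as one sees by evaluating them at a point of each $P_i\cap\Omega$. Finally, $b^*=b$ on $\Omega$, so $b^*$ has a hole. □

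*Proof of Theorem 1.2.* Start from $b_0=0$ and apply Proposition 5.1 repeatedly. We obtain functions $b_m$ with $\|b_m-b_{m-1}\|_{C^m}\le2^{-m}$ and distinct positive numbers $\mu_m$. For all $k\ge m$, the multiplier $\mu_m$ has geometric multiplicity at least $m$ for $b_k$.

The sequence $b_m$ converges in $C^\infty$ to some $b$. The kernel dimension of the Fredholm operator $\Delta(T^{-1}\log\mu_m)$ is upper semicontinuous in the coefficient. Hence $\mu_m$ has geometric multiplicity at least $m$ for $b$ as well. By Proposition 2.2, there is no characteristic matrix. □

## 6. Conclusion and outlook

For smooth coefficients, a rational relation between delay and period is exactly what guarantees a characteristic matrix. The characteristic operator of [13] therefore cannot be replaced by a matrix in general. For analytic coefficients and commensurate delays, a characteristic matrix exists for every ratio outside a set of Hausdorff dimension zero.

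Our results leave three problems open.

1. Does Theorem 1.1(A) hold when $\beta(r/T)>0$? The arithmetic condition enters only in the flat zones, through Lemma A.1 and (R3).
2. Is $m^*$ finite for analytic coefficients and several incommensurate delays? We have shown this only for trigonometric polynomials.
3. In case (A), the proof gives no explicit value for $m^*$, and Proposition 2.2 gives no closed formula for the matrix. Effective versions of both would be useful in numerical bifurcation analysis.

## Appendix A. Interpolation along orbits of a rotation

Estimates of the following kind are standard in the localization theory of quasi-periodic operators [2, 9]. We prove the version that we need.

**Lemma A.1.** *Let $\beta(\theta/2\pi)=0$, $s\in\mathbb N$ and $\epsilon>0$, and let $J$ be sufficiently large. Let $\mu_1,\dots,\mu_s$ be $(J,\nu)$-separated, with $\big|\log|\mu_a|\big|\le\epsilon$. Then each Lagrange basis polynomial $p$ for the nodes $\mu_ae^{ij\theta}$, $|j|\le J$, satisfies*

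$$|p(\lambda)|\le\nu^{1-s}e^{7s\epsilon J},\qquad|\lambda|\le e^{2\epsilon}.$$

*Proof.* We first show that, uniformly in $\varphi\in\mathbb R$,

$$\sum_{|j|\le J,\ j\ne j_0}\log|e^{i\varphi}-e^{ij\theta}|\ge-o(J), \tag{A.1}$$

where $j_0$ is the index of the smallest term. Put $d_j=\operatorname{dist}((\varphi-j\theta)/2\pi,\mathbb Z)$ and fix a small $\epsilon'>0$. The $j$th term is at least

$$\log\big(2\sin(\pi\max\{d_j,\epsilon'\})\big)-\log^+(\epsilon'/d_j).$$

The first part is a continuous function with nonnegative mean, evaluated along an orbit. By unique ergodicity, its sum is at least $-o(J)$.

For the second part, let $Q\le2J+1<Q'$ be consecutive continued fraction denominators of $\theta/2\pi$. Split the indices into $O(J/Q)$ blocks of length at most $Q$. Within a block, the points $j\theta/2\pi$ are $1/(2Q)$-separated modulo $1$. Apart from the term with the smallest $d_j$, a block therefore contributes at most

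$$\sum_{i\ge1}\log^+(4\epsilon'Q/i)\le4\epsilon'Q.$$

All the points together are $1/(2Q')$-separated, so $d_j\ge1/(4Q')$ for $j\ne j_0$. The total contribution is thus $O(\epsilon'J)+O((J/Q)\log Q')$. Since $\beta(\theta/2\pi)=0$, we have $\log Q'=o(Q)$. As $\epsilon'$ is arbitrary, (A.1) follows.

Now consider the denominator of $p$. From each of the $s$ orbits, set aside the node closest to the selected node. One of these is the selected node itself, which does not occur in the denominator. The other $s-1$ contribute at least $\nu^{s-1}$. Each remaining factor is at least $e^{-\epsilon}$ times the distance between the corresponding points on the unit circle. By (A.1), the denominator is at least $\nu^{s-1}e^{-s(\epsilon+o(1))(2J+1)}$.

For $|\lambda|=e^{2\epsilon}$, the function $\varphi\mapsto\log|\lambda-\mu_ae^{i\varphi}|$ is continuous and has mean $2\epsilon$. By unique ergodicity, the numerator is at most $e^{s(2\epsilon+o(1))(2J+1)}$ on this circle. The maximum principle completes the proof. □
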